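\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\B{\mathfrak B}
\def\C{\mathfrak C}
\def\Z{\mathbb Z}
\def\GL{\mathop{\rm GL}\nolimits}
\def\Sp{\mathop{\rm Sp}\nolimits}
\def\Spin{\mathop{\rm Spin}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\im{\mathop{\rm Im}}
\def\Proof{\noindent{\bf Proof. }}
\def\done{\hfill$\square$\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{{\rm \theenumi}}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{remark}
\newcommand{\remark}{\par\medskip\refstepcounter{remark}%
{\it Remark \arabic{remark}.} }

\begin{document}

\title[Branching rules for symplectic and orthogonal groups]
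{Modular branching rules for symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a symplectic or a spin group over an algebraically closed field of
positive characteristic and $V$ be its natural module. For every irreducible
rational $G$-module $L$, the high weight vectors and the socle are determined
for $L\otimes V$ and for the first level of the restriction of $L$ to the
classical subgroup of rank one less. This extends the modular branching rules
of Kleshchev and Brundan to types $B$, $C$ and $D$. The characteristic is
arbitrary, except that for type $B$ in characteristic $2$ only the socle of
the tensor product is treated.
\end{abstract}

\maketitle

\section{Introduction}

Kleshchev~\cite{K} used lowering operators to find the high weight vectors and
the socle of the first level of an irreducible $\GL(n)$-module restricted to
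$\GL(n-1)$. This level had been studied by Jantzen and Seitz~\cite{JS}. Brundan
and Kleshchev~\cite{BK} solved the companion problem for the tensor product of
an irreducible module with the natural one. Similar rules are known for the
quantum $\GL(n)$~\cite{B} and for the supergroups $\GL(m|n)$~\cite{Ku} and
$Q(n)$~\cite{KS}. For the other classical groups there are results on special
families, such as the fundamental modules of symplectic groups~\cite{BS}, but
to our knowledge no rule for an arbitrary highest weight. The aim of this paper
is to give such a rule (see Theorems~\ref{t:odd} and~\ref{t:two} for high weight
vectors, Theorem~\ref{t:socle} for socles of tensor products and
Theorem~\ref{t:level} for restrictions). Higher levels are not considered.

Our argument resembles that of Shchigolev~\cite{S}. He applies lowering operators to
$\GL(n-1)$-high weight vectors that have already been constructed, identifies
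the result by raising it back, and decides whether the process can go on by
matching the vanishing linear factors that arise. We iterate along
the chain of classical subgroups. A high weight vector $f'$ in rank $n-1$ yields
the vector $f'-T(D^{-1}f')\otimes e_1$ in rank $n$, where $T$ lowers and $D$
is $T$ followed by raising. Thus the linear factor is now an operator, and we
keep count of how many times each vector can be divided by it. This makes the
explicit operators of~\cite{K,S} unnecessary. The step absent in type $A$ is
the creation of a vector of weight $\lambda-\varepsilon_1$, which occupies
Sections~\ref{s:remove} and~\ref{s:two}.

The use of the Casimir operator and the reduction of socles to high weight
vectors are known in type $A$, see~\cite{BK,BKS}. In characteristic zero,
minimal polynomials of this operator were found by Protsak~\cite{P}, and
Lemma~\ref{l:phi} is a modular counterpart of his result. For odd $p$ and
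residues other than $0$, $-1$, $-\frac12$, our rule has the form expected from
$\mathfrak{sl}_2$-categorification~\cite{CR,L}; see~\cite{BSWW} for related
structures in types $B$ and $C$. We do not use these theories. The remaining
residues, which are the only ones if $p\le3$, behave differently: parity
conditions appear, and a generalized eigenspace may have a reducible socle.

Let $K$ be an algebraically closed field of characteristic $p>0$ and $G$ be
$\Spin(2n+1)$, $\Sp(2n)$ or $\Spin(2n)$ (types $B$, $C$, $D$). In type $B$ we
assume $p>2$ until Remark~\ref{r:B}. We put $\sigma=1$ in types $B$, $C$ and
$\sigma=0$ in type $D$. As in~\cite{S}, $\delta_{\mathcal P}$ equals $1$ or $0$
according as $\mathcal P$ holds or not, and $[a..b]$ is an interval of integers.
The natural module $V$ has a basis $e_i$ indexed by the ordered set
$$
I=\{1<\cdots<n<0<\bar n<\cdots<\bar1\},
$$
where $0$ is present only in type $B$. We call $\bar n,\ldots,\bar1$
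{\it barred} and put $\bar{\bar k}=k$, $\bar0=0$. The weight of $e_i$ is
$\varepsilon_i$, where $\varepsilon_{\bar i}=-\varepsilon_i$. Let
$F_{ij}=E_{ij}-\theta_i\theta_jE_{\bar j\bar i}$, where $E_{ij}$ are the matrix
units, $\theta_i=-1$ for barred $i$ in type $C$ and $\theta_i=1$ otherwise.
For $i<j$, the element $F_{ij}$ raises weights.

We work with the hyperalgebra $U=U^-U^0U^+$ of $G$ (see~\cite{J}) and with
modules that are sums of finite dimensional weight spaces and whose weights are
bounded above. A {\it high weight vector} is a weight vector killed by the
augmentation ideal of $U^+$. For any integral weight
$\lambda=(\lambda_1,\ldots,\lambda_n)$, let $Z(\lambda)$ be the Verma module over
$U$ and $L=L(\lambda)$ be its irreducible quotient with highest vector $v$.
The irreducible rational $G$-modules correspond to dominant $\lambda$, but it
is convenient not to assume dominance. We put $M=L\otimes V$. This module has a
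non-degenerate symmetric contravariant form $\langle\,,\rangle$ for which the
vectors $v\otimes e_i$ are orthonormal and $F_{ij}$ is adjoint to $F_{ji}$.

Let $\rho_k$ be $n-k+\frac12$, $n-k+1$, $n-k$ in types $B$, $C$, $D$
respectively and
$$
l_k=\lambda_k+\rho_k,\qquad l_{\bar k}=-l_k\quad(k\in[1..n]),\qquad
l_0=-\tfrac12 .
$$
We write $a\equiv b$ if $a-b\in p\Z_{(p)}$ and call the class of $l_i$ the
{\it residue} of $i$. For a residue $c$ and $t\in I\setminus\{0\}$, we put
$$
c^*=-c-1,\qquad s_t(c)=\delta_{l_t\equiv c}-\delta_{l_t\equiv c+1},
\qquad\mbox{so that}\quad s_{\bar t}(c^*)=-s_t(c).
$$
For a module $N$, the shifted Casimir operator on $N\otimes V$ is
$$
X(w\otimes e_j)=\rho_1w\otimes e_j+\sum_{i\in I}F_{ji}w\otimes e_i .
$$
It is a self-adjoint $U$-endomorphism of $M$, as one sees by reducing
$Z(\lambda)\otimes V$ from characteristic zero. If $p=2$ and
$\lambda\notin\Z^n$, then residues are taken in $\frac12+\Z$, and one should
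subtract $\frac12$ both from $X$ and from its eigenvalues. Only their differences
matter. The case $p=2$, $\lambda\in\Z^n$ is called {\it exceptional}.

Finally, $\lambda^{(k)}=(\lambda_k,\ldots,\lambda_n)$ is regarded as a weight
of the classical subgroup of rank $n-k+1$ acting on the remaining basis vectors.
We keep their indices, so the numbers $l_i$ do not change. Rank zero is allowed,
with $\rho_{n+1}=\rho_n-1$. Objects attached to $\lambda'=\lambda^{(2)}$ carry a
prime: $U'$, $I'$, $V'$, $L'$, $M'$, $X'$ and so on.

\section{Adding one row}

For $\phi\in\End_U(M)$, we put
$\phi_i=\langle\phi(v\otimes e_i),v\otimes e_i\rangle$.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item A non-zero high weight vector of $M$ has weight $\lambda+\varepsilon_i$
for some $i\in I$ and has a non-zero coefficient at $v\otimes e_i$. Hence there
is at most one such vector $f_i$ with coefficient $1$. It satisfies
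$Xf_i=l_if_i$.
\item If $0\ne\phi\in\End_U(M)$, then some $\phi_i$ is non-zero, and
$\phi(v\otimes e_i)=\phi_if_i$ for the least such $i$.
\end{enumerate}
\end{lemma}
\Proof (i) Let $f=\sum w_j\otimes e_j$ be a high weight vector and $i$ be the
greatest index with $w_i\ne0$. Then $w_i$ is a high weight vector of $L$, so we
may assume $w_i=v$. For $j<i$, the coefficient of $e_j$ in $F_{ji}f=0$ shows that
$F_{ji}w_j=-v$ if $j\ne\bar i$. If $j=\bar i$, we get $-2v$ in type $C$ and $0$
in types $B$, $D$. Adding these terms to $(\rho_1+F_{ii})v$, we obtain $l_iv$.

(ii) We have $M=\sum_iU^-(v\otimes e_i)$. If $i$ is the least index with
$\phi(v\otimes e_i)\ne0$, then this is a high weight vector and (i) applies.
\done

The same argument gives $\prod_i(X-l_i)=0$. Thus $M$ is the orthogonal sum of
the generalized eigenspaces $M_c$ of $X$.

\begin{definition}
An index $i$ is normal for $\lambda$ if $f_i$ exists, and good if moreover $Uf_i$
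is irreducible. The height $h_i(\lambda)$ of a normal index is the greatest $h$
such that $f_i\in(X-l_i)^{h-1}M$. For the other indices, $h_i(\lambda)=0$.
We denote by $\varphi_c(\lambda)$ the least $h\ge0$ such that $(X-c)^hM_c=0$.
\end{definition}

Every non-zero submodule contains a non-zero high weight vector. Therefore
$\varphi_c(\lambda)$ is the greatest height of an index of residue $c$, and the
socle of $M$ is the direct sum of the modules $L(\lambda+\varepsilon_i)$ over good $i$.

\begin{lemma}\label{l:good}
\begin{enumerate}
\item An index $i$ is good for $\lambda$ if and only if $i$ is normal for
$\lambda$ and $\bar i$ is normal for $\lambda+\varepsilon_i$.
\item The greatest normal index of a given residue is good.
\item Let a submodule $N\subset M$ admit some non-degenerate contravariant form.
Then $N$ is completely reducible if and only if all $i$ with $f_i\in N$ are good,
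and is irreducible if and only if there is exactly one $i$ with $f_i\in N$.
\end{enumerate}
\end{lemma}
\Proof (i) Let ${}^\vee$ denote the contravariant dual. As
$V\cong V^*\cong V^\vee$, there is a natural isomorphism
$\Hom_U(A,B^\vee\otimes V)\cong\Hom_U(B,A^\vee\otimes V)$. For
$A=Z(\lambda+\varepsilon_i)$ and $B=Z(\lambda)$, this space has dimension at most
one by the proof of Lemma~\ref{l:basic}(i). The two normality conditions say that
it has a non-zero element factoring through the irreducible quotient of $B$,
respectively of $A$. Goodness says that it factors through both.

(ii) If $f_j\in Uf_i$, then $j\ge i$ and $l_j\equiv l_i$. So for the index in
question every non-zero submodule of $Uf_i$ contains $f_i$.

(iii) A maximal weight space of $N$ is spanned by some $f_i$, which is therefore
non-isotropic. If $i$ is good, then $Uf_i$ splits off as an orthogonal summand,
and we continue with its complement. If $f_i$ is the only vector of this form in
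$N$, then $i$ is good as in (ii). The converse implications are clear. \done

Let $N[a]$ be the sum of the weight spaces of a module $N$ whose weights have
first coordinate $a$. It is a $U'$-module. We have $L[\lambda_1]=L'$ and call
$L^1=L[\lambda_1-1]$ the {\it first level} of $L$. Suppose that $N[a]=0$ for
$a>\lambda_1$. The lowering and raising operators
$$
\begin{array}{ll}
T:N[\lambda_1]\otimes V'\to N[\lambda_1-1],&T(w\otimes e_j)=F_{j1}w,\\[3pt]
R:N[\lambda_1-1]\to N[\lambda_1]\otimes V',&
R(w)=\sum_{j\in I'}F_{1j}w\otimes e_j
\end{array}
$$
are $U'$-homomorphisms, adjoint to each other for any contravariant form on $N$.
Since $[F_{1j},F_{k1}]=\delta_{j=k}F_{11}-F_{kj}$ for $j,k\in I'$, we get
\begin{equation}\label{e:D}
D:=RT=l_1-1-X'.
\end{equation}

For $N=L$, the map $T$ is surjective and $R$ is injective. Hence
\begin{equation}\label{e:level}
R:L^1\stackrel{\sim}{\longrightarrow}DM'.
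\end{equation}
We have $M[\lambda_1]=M'\oplus(L^1\otimes e_1)$. A vector $m+w\otimes e_1$ of this
space is killed by all $F_{1j}$, $j\in I'$, if and only if $m+Rw=0$. So these
vectors are
$$
\iota(m)=m-R^{-1}(m)\otimes e_1,\qquad m\in DM'.
$$
Note that $\iota(Dm)=Dm-Tm\otimes e_1$ and $M[\lambda_1]=M'\oplus\iota(DM')$.
By definition, $Xm=(X'+1)m+Tm\otimes e_1$ for $m\in M'$ and
$X(w\otimes e_1)=Rw+(l_1-1)w\otimes e_1$ for $w\in L^1$. In view of~(\ref{e:D}),
these formulas can be written as
\begin{equation}\label{e:X}
Xm=l_1m-\iota(Dm)\quad(m\in M'),\qquad X\iota=\iota X'.
\end{equation}

\begin{proposition}\label{p:step}
We have $h_1(\lambda)=1$. Let $i\in I'$ and $c=l_i$. If $h_i(\lambda')=0$, then
$h_i(\lambda)=0$. Otherwise $h_i(\lambda)=h_i(\lambda')+s_1(c)$, and
$f_i=\iota(f'_i)$ if this number is positive.
\end{proposition}
\Proof The first claim holds because $X=l_1$ on $M[\lambda_1+1]=L'\otimes e_1$.
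For $i\in I'$, the above shows that $f_i$ exists if and only if $f'_i$ exists and
lies in $DM'$, and then $f_i=\iota(f'_i)$.

If $c\not\equiv l_1$, then $M[\lambda_1]\cap M_c=\iota(DM'_c)$ by~(\ref{e:X}).
The operator $D$ equals $c-X'$ if $l_1\equiv c+1$ and is invertible on $M'_c$
otherwise. So the height drops by one in the former case and does not change in
the latter. If $c\equiv l_1$, then $D$ is invertible on $M'_c$, and~(\ref{e:X}) gives
$(X-c)^kM[\lambda_1]=\iota\bigl((X'-c)^{k-1}DM'\bigr)$ for $k\ge1$. So the height
grows by one. \done

We also need the rational functions
$g_i(u)=\langle(u-X)^{-1}(v\otimes e_i),v\otimes e_i\rangle$. By
Lemma~\ref{l:basic}(ii), $\varphi_c(\lambda)$ is the greatest order of a pole of
these functions at $c$ (zero if there is none). We put
$$
q_i(u)=\frac1{u-l_i}\prod_{t<i,\;t\ne0}\frac{u-l_t+1}{u-l_t}.
$$

\begin{lemma}\label{l:diag}
Let $p>2$ or $\lambda\in\Z^n$. Then $g_i=q_i$ if $i$ is not barred and
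$(2u+1)g_{\bar k}=2(u+\sigma)q_{\bar k}\pm q_k$ for $k\in[1..n]$.
\end{lemma}
\Proof It follows from~(\ref{e:X}) that
\begin{equation}\label{e:res}
(u-X)^{-1}m=\frac{m-\iota\bigl((u-X')^{-1}Dm\bigr)}{u-l_1}\qquad(m\in M').
\end{equation}
Put $a=(u-l_1+1)/(u-l_1)$. Projecting~(\ref{e:res}) orthogonally onto $M'$, we get
$g_i=ag'_i$ for $i\in I'$. Moreover, $g_1=a-1=q_1$. By induction, it remains to
find $g_{\bar1}$.

Let $\Theta=1+\sum_ig_i$. We use the Perelomov--Popov formula~\cite{PP}
$$
(2u+1)\Theta=2(u+\sigma)\prod_{t\ne0}\frac{u-l_t+1}{u-l_t}+\epsilon,
$$
where $\epsilon=-1$ in type $C$ and $\epsilon=1$ otherwise. To verify it in this
normalization, take a regular dominant $\lambda$ in characteristic zero. The
partial trace over $V$ gives
$\sum_ig_i=\sum_i(u-l_i)^{-1}\dim L(\lambda+\varepsilon_i)/\dim L(\lambda)$.
By Weyl's dimension formula, the two sides have the same residues and the same
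polynomial part. The coefficients of $g_i$ as a series in $u^{-1}$ are polynomial
in $\lambda$ and can be computed in the Verma module over $\Z_{(p)}$. So the formula
holds for all $\lambda$ and reduces modulo $p$.

Now $g_{\bar1}=\Theta-a\Theta'$, whence
$(2u+1)g_{\bar1}=2(u+\sigma)q_{\bar1}-\epsilon q_1$. \done

\section{Removing one node}\label{s:remove}

Proposition~\ref{p:step} reduces everything to the height of $\bar1$, that is, to
the weight $\lambda-\varepsilon_1$. We estimate it by continuing the iteration
beyond the given group.

\begin{lemma}\label{l:last}
Let $c=l_{\bar1}$, so that $c^*=l_1-1$.
\begin{enumerate}
\item If $\varphi_{c^*}(\lambda')>0$, then $h_{\bar1}(\lambda)=0$.
\item If $\varphi_{c^*}(\lambda')=0$, then
$h_{\bar1}(\lambda)\ge\varphi_c(\lambda')+1-\delta_{2c^*\equiv0}$.
\item If $\varphi_{c^*}(\lambda')=0$ and the case is not exceptional, then
$h_{\bar1}(\lambda)=\varphi_c(\lambda)$. If moreover $c\not\equiv0,-1$, then this
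number equals $\varphi_c(\lambda')+1$.
\end{enumerate}
\end{lemma}
\Proof (i) Suppose that $f_{\bar1}$ exists. The vectors of $M[\lambda_1-1]$ killed
by all $F_{1k}$, $k\in I'$, form a $U'$-module. Its projection to
$L'\otimes e_{\bar1}$ is non-zero, hence surjective. So for any $w\in L'$ there is
such a vector $w\otimes e_{\bar1}+\sum_{j<\bar1}w_j\otimes e_j$. Applying $F_{1k}$
and taking the coefficient of $e_j$, where $j\in I'$, we get
$Rw_j=\pm w\otimes e_{\bar j}$. Thus $R$ is surjective. By~(\ref{e:level}), we have
$DM'=M'$, that is, $M'_{c^*}=0$.

(ii) Put $d=\varphi_c(\lambda')-\delta_{2c^*\equiv0}$. We may assume $d\ge0$.
Consider the weights $\tilde\lambda$ and $\tilde\mu$ of the group of rank $n+d$
whose sequences $(l_t)$ are
$$
(\underbrace{c+1,\ldots,c+1}_d,\,l_1,l_2,\ldots,l_n)\quad\mbox{and}\quad
(\underbrace{c+1,\ldots,c+1}_d,\,c^*,l_2,\ldots,l_n).
$$
Put $k=d+1$, so that $\tilde\lambda=\tilde\mu+\varepsilon_k$. We claim that $k$ is
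the greatest normal index of residue $c^*$ for $\tilde\mu$.

If $d>0$, then $\varphi_c(\lambda')>0$ and so $c\not\equiv c^*$. Hence $k$ is
normal by Proposition~\ref{p:step}. By the same proposition and the hypothesis,
no index of residue $c^*$ strictly between $k$ and $\bar k$ is normal. Now let
$t\in[1..k]$ and $\bar t$ have residue $c^*$. Then $t$ has residue $c+1$. Exactly
$d+\delta_{2c^*\equiv0}=\varphi_c(\lambda')$ indices of $[1..k]$ have residue $c+1$,
so fewer than $\varphi_c(\lambda')$ of them exceed $t$. By Proposition~\ref{p:step},
we get $\varphi_c(\tilde\mu^{(t+1)})>0$. By (i), $\bar t$ is not normal for
$\tilde\mu^{(t)}$, hence not for $\tilde\mu$. The claim is proved.

By Lemma~\ref{l:good}(i),(ii), the index $\bar k$ is normal for $\tilde\lambda$.
Each of the $d$ added rows lowers its height by one. So $h_{\bar1}(\lambda)>d$.

(iii) Let $m\ge0$ be the greatest height of an index of residue $c$ other than
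$\bar1$. By Proposition~\ref{p:step}, $m\le\varphi_c(\lambda')+\delta_{c\equiv0}$.
By (ii), we get $h_{\bar1}(\lambda)\ge m$, which is the first claim. Let $\phi$
equal $(X-c)^m$ on $M_c$ and zero on the other eigenspaces. Its image contains no
$f_i$ with $i\ne\bar1$. Hence $\phi$ kills all $v\otimes e_i$ with $i\ne\bar1$ and
takes $v\otimes e_{\bar1}$ to a high weight vector. Thus $(X-c)\phi=0$ and
$\varphi_c(\lambda)\le m+1$. Together with (ii), this proves the second claim. \done

For the rest of this section, the case is not exceptional. For $j\in I\setminus\{0\}$,
we put
$$
b_j(c)=\sum_{t\le j,\;t\ne0}s_t(c)-\delta_{j\ \rm is\ barred}\;\delta_{c\equiv-\sigma},
$$
and we denote by $b(c)$ the maximum of zero and all these numbers.

\begin{lemma}\label{l:phi}
If $c\not\equiv c^*$, then $\varphi_c(\lambda)=b(c)$. If $c\equiv c^*$, then
$\varphi_c(\lambda)$ is whichever of $b(c)$ and $b(c)+1$ has the parity of
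$|\{t\in I:l_t\equiv c\}|$.
\end{lemma}
\Proof In the first case, $p>2$ and $2c+1\not\equiv0$. By Lemma~\ref{l:diag}, we
have to find the greatest order of a pole at $c$ among the functions $q_i$ for
non-barred $i$ and $(u+\sigma)q_i$ for barred $i$. For $i\ne0$, the order of the
pole of $q_i$ (a zero being counted negatively) is the greater of the sums of
$s_t(c)$ over $t<i$ and over $t\le i$. For $q_0$ it is $b_n(c)$. The formula follows.

In the second case, $s_{\bar t}(c)=-s_t(c)$, whence
$b(c)=\max\{0,b_1(c),\ldots,b_n(c)\}=\max\{0,b'(c)+s_1(c)\}$.
Proposition~\ref{p:step} and Lemma~\ref{l:last} give
$\varphi_c(\lambda)=|\varphi_c(\lambda')+s_1(c)|$. In rank zero, $\varphi_c$ is $1$
in type $B$ and $0$ otherwise. The claim follows by induction on $n$. \done

In the next definition, the symbol $0$ is placed between $n$ and $\bar n$ in all
three types.

\begin{definition}\label{d:BC}
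For $i\in I$, let $\B^\lambda(i)$ and $\C^\lambda(i)$ consist of all $t<i$ distinct
from $0$ and $\bar i$ such that $l_t\equiv l_i+1$ and $l_t\equiv l_i$ respectively.
If $i$ is barred, then we add $\bar i$ to $\B^\lambda(i)$ in the case $l_i\equiv-1$
and add $0$ to $\C^\lambda(i)$ in the case $l_i\equiv\sigma-1$.
\end{definition}

As in~\cite{S}, a map $\theta$ is called {\it weakly increasing} if
$\theta(t)\ge t$ for all $t$.

\begin{theorem}\label{t:odd}
Let $p>2$ or $\lambda\notin\Z^n$. The module $L(\lambda)\otimes V$ contains a
non-zero high weight vector of weight $\lambda+\varepsilon_i$ if and only if the
following conditions hold:
\begin{enumerate}
\item there is a weakly increasing injection from $\B^\lambda(i)$ to $\C^\lambda(i)$;
\item if $i$ is barred and $2l_i+1\equiv0$, then the number of $t\in I$ such that
$\bar i<t<i$ and $l_t\equiv l_i$ is even.
\end{enumerate}
In that case $h_i(\lambda)=1+|\C^\lambda(i)|-|\B^\lambda(i)|$.
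\end{theorem}
\Proof Put $c=l_i$. For $j\le i$, let $d(j)$ be the number of elements $t\ge j$ in
$\C^\lambda(i)$ minus the number of such elements in $\B^\lambda(i)$. Condition~(i)
means that $d(j)\ge0$ for all non-zero $j<i$. If $i$ is not barred, then its height
is $1$ in the least rank where it occurs. By Proposition~\ref{p:step}, as $j$
decreases, $h_i(\lambda^{(j)})=1+d(j)$ until this number vanishes, and the height is
zero afterwards. This proves the theorem for such $i$.

Let $i=\bar k$. For non-zero $j$ with $k<j<\bar k$, the number $-d(j)$ equals
$b_{\bar j}(c^*)$ calculated for $\lambda^{(k+1)}$. This follows from
$s_{\bar t}(c^*)=-s_t(c)$ and the equivalence of $c^*\equiv-\sigma$ and
$c\equiv\sigma-1$. By Lemma~\ref{l:phi}, the inequalities $d(j)\ge0$ for these $j$
together with~(ii) are equivalent to $\varphi_{c^*}(\lambda^{(k+1)})=0$. By
Lemma~\ref{l:last}(i), we may assume that they hold. It suffices to prove that
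$h_i(\lambda^{(k)})=1+d(k)$, as then Proposition~\ref{p:step} applies as before.

If $c\equiv c^*$, then $d(k)=0$ and the height is $1$ by Lemma~\ref{l:last}(iii).
Let $c\not\equiv c^*$. Then $s_k(c)=\delta_{c\equiv0}$ and
$\delta_{c\equiv\sigma-1}+\delta_{c\equiv-\sigma}=\delta_{c\equiv0}+\delta_{c\equiv-1}\le1$.
Denoting by $j^+$ the next non-zero index after $j$, we obtain for non-zero $j<i$
\begin{equation}\label{e:bd}
b_i(c)=1+d(1),\qquad b_i(c)-b_j(c)\ge1+d(j^+)-\delta_{\bar i\le j\le n}.
\end{equation}
Apply this to $\lambda^{(k)}$, in other words assume $k=1$. Then
$b_{\bar1}(c)\ge b_j(c)$ for all $j$, and $b_1(c)\ge0$. By Lemmas~\ref{l:last}(iii)
and~\ref{l:phi}, we get $h_{\bar1}(\lambda)=b(c)=b_{\bar1}(c)=1+d(1)$. \done

\section{Characteristic two}\label{s:two}

In this section, $p=2$ and $\lambda\in\Z^n$. Thus $l_{\bar k}\equiv l_k$ and
$c^*\equiv c+1$. For a fixed residue $c$, we put $a_k=\sum_{t=k}^ns_t(c)$, where
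$k\in[1..n+1]$. Neighbouring terms of this sequence differ by $\pm1$, and the other
choice of $c$ changes its sign. Lemma~\ref{l:diag} gives $g_{\bar k}=g_k=q_k$, whence
\begin{equation}\label{e:walk}
\varphi_c(\lambda)=a_1-\min_ka_k,\qquad\varphi_{c+1}(\lambda)=\max_ka_k-a_1.
\end{equation}

\begin{definition}
A number $k\in[1..n]$ is extreme for $\lambda$ if $a_k$ differs from all of
$a_{k+1},\ldots,a_{n+1}$. For an extreme $k$, let $r_k$ be the number of extreme
elements of $[k..n]$ and define $\eta_k\in\{0,1\}$ as follows. If $k<n$, then
$\eta_k=1$ if and only if $l_k\not\equiv l_t$, where $t$ is the least extreme number
greater than $k$. We put $\eta_n=1$ if and only if the type is $C$ and $l_n$ is odd.
\end{definition}

Note that $n$ is always extreme. By~(\ref{e:walk}), $k$ is extreme if and only if
$\varphi_{l_k+1}(\lambda^{(k+1)})=0$, and then $r_k=\varphi_{l_k}(\lambda^{(k)})$.

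Suppose that $\varphi=\varphi_c(\lambda)>0$. Let $\psi$ be the coefficient of
$(u-c)^{-\varphi}$ in $(u-X)^{-1}$. It equals $(X-c)^{\varphi-1}$ on $M_c$ and zero on
$M_{c+1}$. The submodule $J=J_c(\lambda)=\psi M$ contains $f_i$ if and only if
$l_i\equiv c$ and $h_i(\lambda)=\varphi$. It has the non-degenerate contravariant form
$$
[\psi x,\psi y]=\langle\psi x,y\rangle .
$$

\begin{lemma}\label{l:iso}
If $\varphi_c(\lambda)$ and $\varphi_c(\lambda')$ are positive, then
$\psi m=\iota(\psi'm)$ for $m\in M'$, and $\iota$ is an isometry of $J'$ onto
$J[\lambda_1]$.
\end{lemma}
\Proof By~(\ref{e:walk}), $\varphi_c(\lambda)=\varphi_c(\lambda')+s_1(c)$. The first
claim is obtained by taking the leading coefficient at $c$ in~(\ref{e:res}). It gives
$\langle\psi x,y\rangle=\langle\psi'x,y\rangle$ for $x,y\in M'$. Finally,
$M[\lambda_1]=M'+XM'$ by~(\ref{e:X}) and $\psi X=c\psi$, so $J[\lambda_1]=\psi M'$. \done

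\begin{lemma}\label{l:birth}
Let $n\ge2$, the number $1$ be extreme and $c=l_1$. Put
$\gamma=\sum_{j\in I'}\psi'(v\otimes e_{\bar j})\otimes e_j\in J'\otimes V'$ and
consider the operator $D=l_1-1-X'$ on $J'\otimes V'$.
\begin{enumerate}
\item If $\gamma\notin\im D$, then $h_{\bar1}(\lambda)=r_1$ and $[f_{\bar1},f_{\bar1}]=0$.
\item If $\gamma=Dz$ and $[\gamma,z]=0$, then $h_{\bar1}(\lambda)=r_1-1$.
\end{enumerate}
\end{lemma}
\Proof We have $\varphi_c(\lambda)=r_1\ge2$ and $\varphi_c(\lambda')=r_1-1$.
By Lemma~\ref{l:last}(ii), the height of $\bar1$ is at least $r_1-1$. It equals $r_1$
if and only if $f_{\bar1}\in J$.

As $J[\lambda_1+1]=0$, we can form $T$ and $R$ for $N=J$. We identify $J[\lambda_1]$
with $J'$ by Lemma~\ref{l:iso}. Then $RT=D$ and $\ker R=(\im T)^\perp$. Any $U'$-high
weight vector of $\ker R$ is a $U$-high weight vector, hence a multiple of $f_{\bar1}$.
So $\ker R\ne0$ if and only if $f_{\bar1}\in J$, and the projection of $\ker R$ to
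$L'\otimes e_{\bar1}$ is injective.

Put $w=\psi(v\otimes e_{\bar1})$. Then $Rw=\gamma$. For $x\in J$, the number $[w,x]$ is
the coefficient of $v\otimes e_{\bar1}$ in $x$. In particular $[w,w]=0$, because
$g_{\bar1}=g_1$ has a simple pole. Since $M=\sum_iU^-(v\otimes e_i)$, every vector of
$J$ of weight $\lambda-\varepsilon_1$ lies in $Kw+\im T$.

(i) Here $w\notin\im T$. Hence $\ker R\ne0$ and $f_{\bar1}\in J$. Write
$f_{\bar1}=\alpha w+Tz$. Applying $R$, we get $\alpha\gamma+Dz=0$, so $\alpha=0$.
Thus $f_{\bar1}\in\im T\cap\ker R$ is isotropic.

(ii) We may take $z$ of weight $\lambda'$. The vector $w-Tz$ lies in $\ker R$, and its
coefficient at $v\otimes e_{\bar1}$ is $[w,w]-[\gamma,z]=0$. Hence $w=Tz$. If
$f_{\bar1}$ belonged to $J$, we would get $1=[w,f_{\bar1}]=[z,Rf_{\bar1}]=0$. \done

\begin{theorem}\label{t:two}
Let $p=2$, $\lambda\in\Z^n$ and $k\in[1..n]$. For $j\in[1..k]$, put
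$d(j)=\sum_{t=j}^{k-1}(-1)^{l_t-l_k}$. The module $L(\lambda)\otimes V$ contains a
non-zero high weight vector
\begin{enumerate}
\item of weight $\lambda+\varepsilon_k$ if and only if $1+d(j)>0$ for all $j\in[1..k]$;
\item of weight $\lambda-\varepsilon_k$ if and only if $k$ is extreme and
$r_k-\eta_k+d(j)>0$ for all $j\in[1..k]$.
\end{enumerate}
The corresponding heights are $1+d(1)$ and $r_k-\eta_k+d(1)$.
\end{theorem}
\Proof By Proposition~\ref{p:step} and Lemma~\ref{l:last}(i), it suffices to prove
the following property, which we do by induction on $n$ for all weights at once:
\begin{equation}\label{e:claim}
\begin{array}{l}
\mbox{if $1$ is extreme, then $h_{\bar1}(\lambda)=r_1-\eta_1$;}\\
\mbox{if moreover $n\ge2$ and $\eta_1=0$, then $[f_{\bar1},f_{\bar1}]=0$.}
\end{array}
\end{equation}
Let $n=1$. All heights are at most $1$ by~(\ref{e:walk}). In type $D$ there are no
roots and $f_{\bar1}$ exists. In type $C$, a direct calculation for ${\rm SL}(2)$ shows
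that it exists if and only if $\lambda_1=l_1-1$ is odd.

Let $n\ge2$, the number $1$ be extreme and $c=l_1$. Then $a_2$ is the greatest of
$a_2,\ldots,a_{n+1}$. Let $i\ge2$ be the least number such that $a_{i+1}$ is the
smallest of them, and $k$ be the least extreme number greater than $1$. Then
$l_i\equiv c$, and $l_t\equiv c$ for every extreme $t\le i$.

For $2\le j\le t\le n$ with $l_t\equiv c$, the inductive hypothesis gives
$$
h_t(\lambda^{(j)})=a_j-a_{t+1},\qquad
h_{\bar t}(\lambda^{(j)})=a_j-\min_{m>t}a_m-\eta_t\quad(t\mbox{ extreme}).
$$
Each formula is valid, as $j$ decreases, until its right-hand side vanishes; after that
the height is zero. For $t>i$, both heights have vanished by the time $j=i+1$.
Therefore $J'$ contains $f'_i$, contains $f'_{\bar t}$ for the extreme $t\in[2..i]$ with
$\eta_t=0$, and contains no other $f'_j$.

The vector $\gamma$ is the image of $v$ under the $U'$-homomorphism
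$L'\to L'\otimes V'\otimes V'\to J'\otimes V'$, and the vectors $\psi'(v\otimes e_j)$
generate $J'$. So for any irreducible quotient $L(\nu)$ of $J'$, the image of $\gamma$
in $L(\nu)\otimes V'$ is a non-zero high weight vector of weight $\lambda'$. In the
cases below its index has residue $c+1$. If its height is $1$, then $\gamma\notin\im D$.

{\it Case 1: $k\le i$ and $\eta_k=0$}. The index $\bar k$ is the greatest normal index
for $\lambda'$. By Lemma~\ref{l:good}(ii), the module $L(\nu)$ with
$\nu=\lambda'-\varepsilon_k$ is a submodule, hence a quotient, of $J'$. As $a_k=a_2$, we
have $h_k(\nu)=1+a_k-a_2=1$. Since $\eta_1=0$, Lemma~\ref{l:birth}(i) gives~(\ref{e:claim}).

In the remaining cases $J'$ contains no $f'_{\bar t}$. Indeed, if $k\le i$ and
$\eta_k=1$, then $k$ is the only extreme element of $[2..i]$. By Lemma~\ref{l:good}(iii),
we have $J'\cong L(\nu)$, where $\nu=\lambda'+\varepsilon_i$. Thus $\bar i$ is normal for
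$\nu$ and $\gamma$ is a multiple of the corresponding vector. The sequence $(a_j)$ for
$\nu$ is obtained by subtracting $2$ from the terms with $j\le i$, and $i$ is extreme
for $\nu$. Let $\eta$ be the number $\eta_i$ calculated for $\nu$ and $A=\max_{m>i}a_m$.
By the inductive hypothesis,
\begin{equation}\label{e:nu}
h_{\bar i}(\nu^{(j)})=A-a_j+2-\eta>0\qquad\mbox{for }j\in[2..i].
\end{equation}

{\it Case 2: $k\le i$ and $\eta_k=1$}. Here $A=a_2-1$, so~(\ref{e:nu}) forces
$h_{\bar i}(\nu)=1$. Again $\eta_1=0$ and Lemma~\ref{l:birth}(i) applies.

{\it Case 3: $k>i$}. Here $A=a_2$ and $\eta=1-\eta_1$. If $\eta_1=0$, then
$h_{\bar i}(\nu)=1$ and Lemma~\ref{l:birth}(i) applies. Let $\eta_1=1$.
By~(\ref{e:walk}) and~(\ref{e:nu}), we have $h_{\bar i}(\nu^{(j)})=\varphi_{c+1}(\nu^{(j)})$
for $j\in[2..i]$, and this number is $2$ for $j=2$. As $i<k\le n$, the second part
of~(\ref{e:claim}) applies to $\nu^{(i)}$. By Lemma~\ref{l:iso}, the vector $\gamma$ is
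isotropic in $J_{c+1}(\nu)$. This means that $\gamma=Dz$ for some $z$ orthogonal to
$\gamma$ in $L(\nu)\otimes V'$. The contravariant form on $J'\cong L(\nu)$ is unique up
to a scalar, so Lemma~\ref{l:birth}(ii) completes the proof. \done

\section{Socles}

\begin{theorem}\label{t:socle}
\begin{enumerate}
\item The socle and the head of $L(\lambda)\otimes V$ are isomorphic to
$\bigoplus_iL(\lambda+\varepsilon_i)$, where $i$ runs over the good indices, that is, over
all $i$ such that $i$ is normal for $\lambda$ and $\bar i$ is normal for
$\lambda+\varepsilon_i$ according to Theorems~\ref{t:odd} and~\ref{t:two}. This module is
completely reducible if and only if all normal indices are good.
\item Let $p>2$ or $\lambda\notin\Z^n$. Then a normal index is good if and only if it has
the greatest height among the indices of its residue. The socle of a non-zero $M_c$ is
irreducible for $c\not\equiv0,-1$ and has at most two summands for $c\equiv0,-1$. The
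module $L(\lambda)\otimes V$ is completely reducible if and only if all the numbers
$\varphi_c(\lambda)$ given by Lemma~\ref{l:phi} are at most $1$.
\end{enumerate}
\end{theorem}
\Proof Part (i) follows from Lemma~\ref{l:good} and the self-duality of $M$.

(ii) Let $c\not\equiv0,-1$. By Proposition~\ref{p:step}, Lemma~\ref{l:last} and induction
on $n$, the normal indices of residue $c$ have distinct heights. So there are at most
$\varphi=\varphi_c(\lambda)$ of them, and $\dim\End_U(M_c)\le\varphi$ by
Lemma~\ref{l:basic}(ii). Hence $\End_U(M_c)=K[X]/(X-c)^\varphi$. An irreducible submodule
of $M_c$ is also its quotient, and so is the image of an endomorphism killed by $X-c$.
Therefore it equals $(X-c)^{\varphi-1}M_c$.

Let $c\equiv0$ or $c\equiv-1$ and $i$ be a normal index of residue $c$.
Formulas~(\ref{e:bd}) hold also for non-barred $i$. They show that
$h_i(\lambda)=b_i(c)\ge b_j(c)$ for $j<i$, with strict inequality if $i$ and $j$ are both
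barred or both non-barred. So at most two such indices have the same height. Now apply
Theorem~\ref{t:odd} to $\lambda+\varepsilon_i$ and the index $\bar i$, whose residue is
$c^*$. For non-zero $j>i$, the number $d(\bar j)$ from its proof equals $b_i(c)-b_j(c)$.
Hence $i$ is good if and only if $b_i(c)=b(c)$, that is, $h_i(\lambda)=\varphi_c(\lambda)$.

If all $\varphi_c(\lambda)\le1$, then all normal indices are good. Conversely, if $M$ is
completely reducible, then $X$ is diagonalizable by Lemma~\ref{l:basic}(i). \done

\begin{theorem}\label{t:level}
Let $P$ be the set of all $i\in I'$ that are normal for $\lambda$.
\begin{enumerate}
\item The weights of the non-zero $U'$-high weight vectors of the first level
$L(\lambda)^1$ are $\lambda'+\varepsilon_i$, where $i\in P$. Each of these vectors is
unique up to a scalar.
\item The socle of $L(\lambda)^1$ is $\bigoplus_iL(\lambda'+\varepsilon_i)$, where $i$ runs
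over the elements of $P$ that are good for $\lambda'$.
\item The module $L(\lambda)^1$ is completely reducible if and only if all elements of $P$
are good for $\lambda'$, and is irreducible if and only if $|P|=1$.
\end{enumerate}
\end{theorem}
\Proof By~(\ref{e:level}), we have $L^1\cong DM'\subset M'$. As shown in the proof of
Proposition~\ref{p:step}, this submodule contains $f'_i$ if and only if $i\in P$. The
contravariant form of $L$ is non-degenerate on $L^1$, so Lemma~\ref{l:good}(iii) applies.
\done

\remark Two summands do occur in Theorem~\ref{t:socle}(ii). For $\Sp(4)$, $p=3$ and
$\lambda=\varepsilon_1$, the indices $1$ and $\bar1$ have residue $0$ and height $1$, and
$M_0=L(2\varepsilon_1)\oplus L(0)$. The numbers $\eta_k$ are already visible for the
fundamental modules of $\Sp(2n)$ in characteristic $2$. By Theorem~\ref{t:two}, for
$2\le k<n$ the module $L(\omega_{k-1})$ embeds in $L(\omega_k)\otimes V$ if and only if
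$n-k$ is odd.

\remark\label{r:B} Let $G=\Spin(2n+1)$ and $p=2$. Its irreducible natural module has
dimension $2n$ and is the pullback $V^\tau$ of the natural module under the special isogeny
$\tau:G\to\Sp(2n)$. By~\cite{St}, every irreducible $G$-module has the form $S\otimes L^\tau$,
where $L$ is an irreducible $\Sp(2n)$-module and $S$ is the trivial or the spin module. These
two modules $S$ are irreducible and non-isomorphic over the group scheme $\ker\tau$. Hence the
socle of $S\otimes L^\tau\otimes V^\tau$ is $S\otimes(\mathop{\rm soc}(L\otimes V))^\tau$, which
is given by Theorems~\ref{t:two} and~\ref{t:socle}.

\end{document}
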